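\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\NYt}{N_{\Yt}}
\newcommand{\ep}{\varepsilon}
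\newcommand{\At}{\operatorname{At}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}

\title[Extendability of $K3$ carpets]{Extendability of $K3$ carpets beyond rational normal scrolls: exact values of the Zak--L'vovsky invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{M26} the Zak--L'vovsky invariant $\alpha=h^0(N(-1))-M-1$ was computed for $K3$ carpets on rational normal scrolls in $\PP^M$, and $h^0(N(-2))$ was bounded from above. We compute $h^0(N(-k))$ for all $k\geq 1$ for every $K3$ carpet on a smooth toric surface, with any polarization. We also give an exact formula for $\alpha$ for every $K3$ carpet of genus at least $27$ on an arbitrary smooth surface, and in every genus if the surface is not rational. On Hirzebruch surfaces the answer is a closed formula. It shows that the formula known for scrolls fails in both directions for other polarizations. The main point is to evaluate two coboundary maps. One is an intersection pairing with the class of the carpet. On a toric surface, the other is a pair of integrals along a closed polygon in three-space.
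\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
Let $X\subset\PP^M$ be a nondegenerate local complete intersection of positive codimension. It is \emph{extendable} if it is a hyperplane section of a subscheme of $\PP^{M+1}$ of dimension $\dim X+1$ which is not a cone. Its \emph{Zak--L'vovsky invariant} is
\[
\alpha(X)=h^0(N_{X/\PP^M}(-1))-M-1 .
\]
\end{definition}

The number $\alpha(X)$ counts first order extensions of $X$. By \cite{Zak91} and \cite{Lvo92}, a smooth variety with $\alpha(X)\le0$, other than a quadric, is not extendable. Ciliberto, Lopez and Miranda \cite{CLM93}, \cite{CLM98} studied the extendability of general $K3$ surfaces through Gaussian maps of curve sections.

Bangere and Mukherjee proposed to work instead on a degeneration to a ribbon. They proved a general upper bound for $\alpha$ of a ribbon \cite[Theorem 2.2]{BM24}, and refined it for $K3$ carpets on Hirzebruch surfaces \cite[Theorem 3.1]{BM25}. To pass from such bounds to exact values one has to know the ranks of certain coboundary maps. Mukherjee did this for scrolls. Below $C_0$ and $f$ are the negative section and the fibre of $\FF_e$, and $\NYt=N_{\Yt/\PP^M}$.

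\begin{theorem}[{\cite[Theorem 1.3]{M26}}]\label{thm:M}
Let $\Yt$ be the $K3$ carpet on $Y=\FF_e$ embedded by $H=C_0+bf$, $b\ge e+2$.
\begin{enumerate}
\item If $b\ge e+3$ or $(e,b)=(1,3)$, then $\alpha(\Yt)=h^0(-H-2K_Y)$.
\item $h^0(\NYt(-2))\le h^0(-2H-2K_Y)$.
\end{enumerate}
\end{theorem}

We consider the same problem for an arbitrary $K3$ carpet. So let $Y$ be any smooth projective surface with $p_g=q=0$, and let $\Yt$ be a ribbon on $Y$ with conormal bundle $K_Y$. Assume that $\Yt\subset\PP^M$ is embedded by the complete linear series of a line bundle $\Ht$, and put $H=\Ht|_Y$. The \emph{genus} of $\Yt$ is $g=H^2+1$. The carpet is determined by a class $\xi\in H^1(\Omega_Y)$ with $\xi\cdot H=0$, taken up to a scalar, and it is split when $\xi=0$.

On a Hirzebruch surface each polarization has exactly one non-split carpet, and this carpet is embedded by $|\Ht|$ (see \cite{GP97}, \cite{BMR21}). Our first theorem covers all of these carpets and all negative twists.

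\begin{theorem}[see Section~\ref{sec:hirz}]\label{thm:hirz}
Let $Y=\FF_e$ and $H=aC_0+bf$ with $a\ge1$ and $b\ge ae+1$. If $e=0$, choose the ruling so that $a\le b$. Let $\Yt$ be non-split.
\begin{enumerate}
\item If $a=1$, then $\alpha(\Yt)=h^0(-H-2K_Y)$.
\item If $a\ge2$, then $\alpha(\Yt)=0$ except in the following cases.
\[
\begin{array}{c|cccc|cc|ccc}
e&0&0&0&0&1&1&\ge1&\ge2&\ge1\\
a&2&2&3&4&2&3&2&2&2\\
b&2&4&3&4&4&6&2e+1&2e+2&2e+4\\ \hline
\alpha(\Yt)&10&3&4&1&6&1&4&3&1
\end{array}
\]
\item For $k\ge2$, $h^0(\NYt(-k))$ is the number that $(2)$ assigns to $(e,ka,kb)$.
\end{enumerate}
\end{theorem}

Thus Theorem~\ref{thm:M}(1) holds for all smooth scrolls, and Theorem~\ref{thm:M}(2) is an equality throughout its range. That equality fails for $(e,b)=(2,3)$, where the two sides are $3$ and $4$. For $a\ge2$ the number $h^0(-H-2K_Y)$ is neither an upper nor a lower bound for $\alpha(\Yt)$. For $(e,a,b)=(0,2,2)$ and $(0,2,3)$ it equals $9$ and $6$, while $\alpha(\Yt)$ equals $10$ and $0$. The seven cases of the table with $e\le1$ and $\gcd(a,b)>1$ give the numbers obtained in \cite{BM25} for general non-prime $K3$ surfaces.

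Theorem~\ref{thm:hirz} is the Picard rank two case of the next result.

\begin{theorem}[see Theorem~\ref{thm:toric}]\label{thm:toric intro}
Let $Y$ be a smooth toric surface with character lattice $\Lambda$, and assume that $(Y,H)$ is not a scroll. Then
\[
\alpha(\Yt)=\sum_{m\in\Lambda}d(m),
\]
where $d(m)$ is read off from the polygon of $H$ and the degrees of $\xi$ on the invariant curves by the rule in Definition~\ref{def:d}. For every toric $(Y,H)$ and every $k\ge2$, the same sum for $kH$ equals $h^0(\NYt(-k))$.
\end{theorem}

For an arbitrary surface we construct in \S\ref{subsec:mu} a pairing, depending only on $(Y,H)$, between first order extensions of $Y$ and sections of $\Omega_Y(H)$. It takes values in $H^1(\Omega_Y)/\CC H$. Intersecting with $\xi$ gives a linear map $\mu_\xi\colon\CC^{\alpha(Y)}\to H^0(\Omega_Y(H))^\vee$, where $Y$ is embedded by $|H|$.

\begin{theorem}[see Theorem~\ref{thm:general}, Proposition~\ref{prop:large}]\label{thm:general intro}
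For every $K3$ carpet $\Yt\subset\PP^M$ as above,
\[
\alpha(\Yt)=h^1(H)+h^1(\Omega_Y(H))+\alpha(Y)-\rk\mu_\xi+h^0(-H-2K_Y)-r
\]
with $0\le r\le h^0(-H-2K_Y)$. One has $r=0$ in each of the following cases:
\begin{enumerate}
\item $\Yt$ is split;
\item $Y$ is not rational;
\item $Y$ is not toric and $g\ge27$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:toric intro} and~\ref{thm:general intro} together give $\alpha$ for every $K3$ carpet of genus $g\ge27$. They leave out only the non-split carpets of genus $g\le26$ on non-toric rational surfaces with $-H-2K_Y$ effective. For these we do not compute $r$, and Theorem~\ref{thm:general intro} gives only upper and lower bounds.

We deduce a sharp genus bound. A non-split toric carpet with $\alpha(\Yt)>0$ has $g\le33$, unless $(Y,H)$ is a scroll or a conic bundle (Corollary~\ref{cor:33}). We also show that $\alpha$ of a non-split carpet depends on $\xi$, so that no formula in terms of $(Y,H)$ alone can exist (Example~\ref{ex:dP6}).

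\subsection{The key new ingredients in the proof}

We work with the tangent sheaf of the carpet in place of its normal bundle. A first order extension of $\Yt$ is given locally by $w^2=s\tau$, $\tau^2=0$, where $s$ is a global section of $-H-2K_Y$. This leads to two questions.

\begin{enumerate}
\item \emph{How many extensions have $s=0$?} This is governed by a coboundary map. On the punctured cone over $Y$ that map is a Lie derivative, and Cartan's formula identifies it with $\mu_\xi$. For scrolls it is the counterpart of the coboundary map studied in \cite{M26}.
\item \emph{Which $s$ occur?} On a toric surface we lift the gluing maps of $\Yt$ to explicit flows on the local extensions. Their composite around the boundary is a pair of line integrals (Proposition~\ref{prop:ob}). On non-toric surfaces with $g\ge27$, adjunction theory leaves a single family on which $s$ can be nonzero. There a $\CC^*$-action forces the obstruction to vanish.
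\end{enumerate}

The use of the punctured cone goes back to Schlessinger \cite{Sch73}. The computation of toric cohomology weight by weight follows Klyachko \cite{Kly90}; see also \cite{Ilt11}. For $H=-2K_Y$ our integrals are analogues of the quadratic and cubic equations of Altmann \cite{Alt97} for the versal base of the cone over $Y$.

\medskip
\noindent\textbf{Conventions.} The ground field is $\CC$. The pair $(Y,H)$ is a \emph{scroll}, respectively a \emph{conic bundle}, if $Y$ has a fibration in rational curves of $H$-degree $1$, respectively $2$. For a line bundle $L$ on a smooth variety $Z$, $\At(L)$ is the sheaf of differential operators of order at most one on $L$. It is an extension of $T_Z$ by $\OO_Z$. Standard facts on toric varieties are taken from \cite{CLS11}.

\section{Preliminaries on first order extensions of \texorpdfstring{$K3$}{K3} carpets}

Let $Z$ be a smooth variety of dimension $n$. A ribbon $\Zt$ on $Z$ with conormal bundle $K_Z$ is locally the split ribbon $\OO_Z\oplus K_Z$. The local pieces are glued by automorphisms $1+\zeta_{ij}$, where a section $\zeta$ of $T_Z\otimes K_Z=\Omega_Z^{n-1}$ acts by $u\mapsto du\wedge\zeta$ on $\OO_Z$ and by zero on $K_Z$. The class of $(\zeta_{ij})$ in $H^1(\Omega^{n-1}_Z)$ determines $\Zt$ \cite[\S1]{BE95}.

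\begin{lemma}\label{lem:local}
The sheaf of first order deformations of $\Zt$ is $\cT^1_{\Zt}=K_Z^{-2}$, and there is an exact sequence
\begin{equation}\label{eq:T}
0\to\Omega_Z^{n-1}\to T_{\Zt}\to\At(K_Z)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Locally $\OO_{\Zt}=\OO_Z[w]/(w^2)$ with $w$ a generator of $K_Z$. Hence $\cT^1_{\Zt}$ is free over $\OO_{\Zt}/(2w)=\OO_Z$ on the dual of $w^2$. A derivation $D$ satisfies $2wD(w)=0$, so it preserves $(w)$ and acts on $K_Z$. This defines the map to $\At(K_Z)$, which is locally split. Its kernel consists of the derivations $\OO_Z\to K_Z$.
\end{proof}

From now on $Y,\Yt,\Ht,H,\xi$ are as in the introduction. Then $h^0(\OO_{\Yt})=1$, $h^1(\OO_{\Yt})=0$ and $\omega_{\Yt}\cong\OO_{\Yt}$ \cite[\S1]{GGP08}. The sequence $0\to K_Y\to\OO_{\Yt}^*\to\OO_Y^*\to1$ shows that a line bundle $A$ on $Y$ extends to $\Yt$ if and only if $\xi\cdot A=0$, and that the extension is unique.

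If $H^0(K_Y+H)=0$ and $\xi=0$, then the map given by $|\Ht|$ factors through $Y$. Hence $(Y,H)\ne(\PP^2,\OO(1))$, and $\xi\ne0$ for a scroll. By \cite{Wah83}, the first of these facts implies $H^0(T_Y(-H))=0$. So \eqref{eq:T} gives
\begin{equation}\label{eq:H0}
H^0(T_{\Yt}\otimes\Ht^{-1})=0 .
\end{equation}

Let $L_{\Yt}$ be the cotangent complex and put $T^1(\Ht)=\Ext^1(L_{\Yt},\Ht^{-1})$. This space classifies square-zero extensions of $\OO_{\Yt}$ by $\Ht^{-1}$ \cite{Ill71}. The local-to-global sequence reads
\begin{equation}\label{eq:lg}
0\to H^1(T_{\Yt}\otimes\Ht^{-1})\to T^1(\Ht)\to H^0(-H-2K_Y)\xrightarrow{\ \ob\ }H^2(T_{\Yt}\otimes\Ht^{-1}).
\end{equation}
To compute $\ob(s)$, choose local extensions of class $s$ on an affine cover and isomorphisms between them on the overlaps. The failure of the cocycle condition represents $\ob(s)$.

\begin{lemma}\label{lem:normal}
\begin{enumerate}
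\item The map $H^0(\NYt(-1))\to T^1(\Ht)$ is surjective.
\item Assume that $H^1(kH)=0$ for all $k\ge1$, as is the case for toric $Y$. Then $\alpha(\Yt)=\dim T^1(\Ht)$, and $h^0(\NYt(-k))=\dim T^1(\Ht^k)$ for $k\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Theta=T_{\PP^M}|_{\Yt}$. By \eqref{eq:H0}, for $k\ge1$ there is an exact sequence
\[
0\to H^0(\Theta(-k))\to H^0(\NYt(-k))\to T^1(\Ht^k)\to H^1(\Theta(-k)).
\]
Serre duality and Kodaira vanishing give $h^1(\Ht^{-j})=h^1(jH)$ for $j\ge1$. So $H^1(\Ht^{1-k})=0$ if $k=1$, or under the assumption of (2). The Euler sequence then embeds $H^1(\Theta(-k))$ in $H^2(\Ht^{-k})$.

The resulting map $T^1(\Ht^k)\to H^2(\Ht^{-k})$ is composition with the Atiyah class $c\in\Ext^1(\OO_{\Yt},L_{\Yt})$ of $\Ht$. The Atiyah class of $\Ht^k$ is $kc$. By naturality of Atiyah classes, its product with any section $\OO_{\Yt}\to\Ht^k$ is zero. By Serre duality the map is therefore zero, which proves (1). Under the assumption of (2), the Euler sequence also shows that $h^0(\Theta(-k))$ is $M+1$ for $k=1$ and $0$ for $k\ge2$.
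\end{proof}

\section{Extendability of \texorpdfstring{$K3$}{K3} carpets on toric surfaces}

\subsection{Set-up and notation}

Let $Y$ be toric, with torus $\TT=\Spec\CC[\Lambda]$, and put $V=\Hom(\Lambda,\CC)$. Let $\rho_1,\dots,\rho_n\in V$ be the primitive ray generators in cyclic order. Indices are read modulo $n$, and we identify $\wedge^2V$ with $\CC$ so that $\rho_i\wedge\rho_{i+1}=1$. Let $D_i$ be the invariant curve of $\rho_i$.

Let $P\subset\Lambda_{\mathbb R}$ be the polygon of $H$. Let $h_i$ be the affine function with linear part $\rho_i$ that vanishes on the $i$-th edge, so that $P=\{h_i\ge0\text{ for all }i\}$. For $m\in\Lambda$ the divisor $H_m=\sum h_i(m)D_i$ is linearly equivalent to $H$. Put $\xi_i=\xi\cdot D_i$. Then $\sum\xi_i\rho_i=0$ and $\sum\xi_ih_i(m)=\xi\cdot H=0$. So for each $m$ the points
\[
(p_i,z_i)=\sum_{j=1}^i\xi_j\,(\rho_j,h_j(m))\in V\times\CC,\qquad 0\le i\le n,
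\]
are the vertices of a closed polygonal path $\Gamma_m$. Writing $(p,z)$ for a point of $V\times\CC$, we define vectors in $\fg=V\oplus V\oplus\CC$ by
\[
v_i=(\rho_i,\ p_i-z_i\rho_i,\ 1),\qquad
o=\Big(\oint_{\Gamma_m}z\,dp,\ -\frac12\oint_{\Gamma_m}z^2\,dp,\ 0\Big).
\]

\begin{definition}\label{def:d}
Call $m\in\Lambda$ \emph{admissible} if $h_i(m)\le2$ for all $i$. Define $d(m)$ as follows.
\begin{enumerate}
\item[(a)] Let $m$ be in the interior of $P$. List the vectors $v_i$ with $h_i(m)=1$, and add $o$ to the list if $m$ is admissible. Then $d(m)$ is the dimension of the space of linear relations among the listed vectors.
\item[(b)] Let $m$ be in the relative interior of the $j$-th edge. Then $d(m)=1$ if $m$ is admissible and $\oint_{\Gamma_m}(z-z_j)^2\,\rho_j\wedge dp=0$. Otherwise $d(m)=0$.
\item[(c)] Let $m$ be a vertex of $P$ or a point outside $P$. Then $d(m)=1$ if $m$ is admissible, and $d(m)=0$ otherwise.
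\end{enumerate}
\end{definition}

The number of admissible points is $h^0(-H-2K_Y)$.

We shall use an explicit model of $(\Yt,\Ht)$. Fix $m$ and write $h_i$ for $h_i(m)$. Let $U_i=\Spec\CC[x,y]$ be the chart of the cone $\langle\rho_i,\rho_{i+1}\rangle$, where $x,y$ are the characters dual to $\rho_i,\rho_{i+1}$. Put $W_i=U_{i-1}\cap U_i=\Spec\CC[x,y^{\pm1}]$. Let $\ep$ denote the invariant $2$-form on $\TT$. The split carpet has coordinate ring $A=\CC[\Lambda][\ep]/(\ep^2)$ over $\TT$, and $A_i=\CC[x,y,\ep xy]\subset A$ over $U_i$.

For $\nu\in V$ let $\partial_\nu$ be the derivation with $\partial_\nu\chi^u=\nu(u)\chi^u$ and $\partial_\nu\ep=0$. Put $\phi_i=1+\ep\partial_{p_i}$, an automorphism of $A$. We claim that $(\Yt,\Ht)$ is given by
\begin{equation}\label{eq:model}
\OO_{\Yt}(U_i)=\phi_i(A_i),\qquad \Ht^{-1}(U_i)=(1-z_i\ep)\,\phi_i(x^{h_i}y^{h_{i+1}}A_i).
\end{equation}
Indeed, the gluing map on $W_i$ is $\phi_{i-1}^{-1}\phi_i=1+\xi_i\ep\partial_{\rho_i}$. Under $T_Y\otimes K_Y=\Omega_Y$ the derivation $\ep\partial_{\rho_i}$ becomes $d\log y$, and $y$ is a coordinate on $D_i$. So, up to a global sign, the ribbon \eqref{eq:model} has the class in $H^1(\Omega_Y)=\Pic(Y)\otimes\CC$ with degrees $\xi_i$, which is $\xi$. The gluing map multiplies $x^{h_i}$ by $1+(z_i-z_{i-1})\ep$. Hence the modules in \eqref{eq:model} agree on $W_i$ and form a line bundle extending $\OO_Y(-H_m)$. By uniqueness it is $\Ht^{-1}$.

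The torus acts on this model, trivially on $\ep$. As $m$ runs through $\Lambda$, we obtain each linearization of $\Ht$ exactly once.

\subsection{Main theorem}

\begin{theorem}\label{thm:toric}
Let $Y$ be toric.
\begin{enumerate}
\item If $(Y,H)$ is a scroll, then $\alpha(\Yt)=h^0(-H-2K_Y)$.
\item Otherwise $\alpha(\Yt)=\sum_{m\in\Lambda}d(m)$.
\item For $k\ge2$, $h^0(\NYt(-k))$ is the sum in $(2)$ formed for $kH$.
\end{enumerate}
\end{theorem}

Put $\cF=T_{\Yt}\otimes\Ht^{-1}$, linearized by \eqref{eq:model}. Its invariant sections over $\TT$ are the invariant derivations of $A$. We identify these with $\fg$ by
\[
(\nu,\nu',t)\longleftrightarrow\partial_\nu+\ep\partial_{\nu'}-t\,\ep\partial_\ep .
\]
Let $\fg_i=\cF(W_i)^{\TT}\subset\fg$. The theorem will follow from the next two statements.

\begin{lemma}\label{lem:complex}
The groups $H^q(\cF)^\TT$ are the cohomology groups of the complex
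\begin{equation}\label{eq:complex}
\bigoplus_i\cF(U_i)^\TT\longrightarrow\bigoplus_i\fg_i\xrightarrow{\ \mathrm{sum}\ }\fg .
\end{equation}
Here $\cF(U_i)^\TT\subset\fg_i\cap\fg_{i+1}$, and
\[
\fg_i=\begin{cases}0&h_i\ge2,\\ \CC v_i&h_i=1,\\ \ker\lambda_i&h_i=0,\\ \fg&h_i<0,\end{cases}
\qquad\text{where}\quad \lambda_i(\nu,\nu',t)=\rho_i\wedge(\nu'+z_i\nu-tp_i).
\]
\end{lemma}

\begin{proof}
The nerve of the cover $(U_i)$ is a simplex, in which the edges $(i-1,i)$ bound a disc. Every intersection of two or more charts, other than the $W_i$, equals $\TT$. The simplex and the disc are both contractible, so the \v Cech complex is quasi-isomorphic to the cellular complex $\bigoplus\cF(U_i)\to\bigoplus\cF(W_i)\to\cF(\TT)$ of the disc. Taking invariants gives \eqref{eq:complex}. Sections of $\cF$ are determined by their restrictions to $\TT$, which gives the inclusion.

The derivations of $\CC[x,y^{\pm1},\ep x]$ form a free $\CC[x,y^{\pm1}]$-module with basis
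\[
x^{-1}(\partial_{\rho_i}-\ep\partial_\ep),\qquad \partial_{\rho_{i+1}},\qquad \ep\partial_\ep,\qquad \ep\partial_{\rho_i},\qquad x\ep\partial_{\rho_{i+1}} .
\]
Multiply this module by $x^{h_i}$ and take invariants. In the four cases we get $0$, $\CC(\rho_i,0,1)$, $\{\nu'\in\CC\rho_i\}$ and $\fg$. By \eqref{eq:model}, it remains to conjugate by $\phi_i$ and multiply by $1-z_i\ep$. Conjugation fixes $\partial_\nu$ and $\ep\partial_{\nu'}$, and sends $\ep\partial_\ep$ to $\ep\partial_\ep-\ep\partial_{p_i}$. The combined effect is $(\nu,\nu',t)\mapsto(\nu,\nu'+tp_i-z_i\nu,t)$, and the lemma follows.
\end{proof}

The space $H^0(-H_m-2K_Y)^\TT$ is zero unless $m$ is admissible. In that case it is spanned by the section $s_m$ with divisor $\sum(2-h_i)D_i$.

\begin{proposition}\label{prop:ob}
If $m$ is admissible, then $\ob(s_m)\in\fg/\sum\fg_i$ is, up to a nonzero constant, the class of $o$.
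\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
By Lemma~\ref{lem:normal}, $\alpha(\Yt)$ is the sum over $m$ of $\dim T^1(\Ht)^\TT$. We compute these dimensions from \eqref{eq:lg}.

\emph{Step 1: interior points.} Here all $h_i\ge1$. As $\rho_i$ and $\rho_{i+1}$ are independent, $\fg_i\cap\fg_{i+1}=0$. So $H^1(\cF)^\TT$ is the space of relations among the $v_i$ with $h_i=1$. By Proposition~\ref{prop:ob}, there is one more dimension exactly when $m$ is admissible and $o$ lies in their span. The total is $d(m)$.

\emph{Step 2: if $m$ is not interior, then $H^1(\cF)^\TT=0$.} For such $m$ we have $H^q(-H_m)^\TT=0$ for all $q$. Bott vanishing for toric varieties and Serre duality give $H^1(\Omega_Y(-H))=0$. So \eqref{eq:T} yields an exact sequence
\begin{equation}\label{eq:edge}
0\to H^1(\cF)^\TT\to H^1(T_Y(-H_m))^\TT\to H^2(\Omega_Y(-H_m))^\TT\to H^2(\cF)^\TT .
\end{equation}
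From $0\to V\otimes\OO_Y\to T_Y\to\bigoplus\OO_{D_i}(D_i)\to0$, the second group is $\bigoplus H^1(\OO_{D_i}(D_i-H_m))^\TT$. The one-parameter subgroup $\rho_i$ acts on $\OO_{D_i}(D_i-H_m)$ with weight $\pm(1-h_i)$. If $h_i=1$, this bundle is $\OO_{\PP^1}(-h_{i-1}[0]-h_{i+1}[\infty])$. Hence the dimension of the second group is the number of indices $i$ with
\begin{equation}\label{eq:bad}
h_i=1,\qquad h_{i-1}\ge1,\qquad h_{i+1}\ge1 .
\end{equation}
If there is none, we are done.

Suppose that $i$ satisfies \eqref{eq:bad}. Since $Y$ is smooth, the edges $i-1$ and $i+1$ each contain a lattice point on the line $h_i=1$, and $m$ lies strictly between these two points. As $m$ is not interior, the segment joining them is an edge of $P$, say the $j$-th. So $(Y,H)$ is a scroll, $n=4$, $\rho_j=-\rho_i$, and $i$ is the only index satisfying \eqref{eq:bad}. Moreover
\[
\lambda_j(v_i)=\rho_j\wedge(p_i-p_j)=\xi_{j+1}=\xi\cdot f\ne0,
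\]
because $\xi\ne0$, $\xi\cdot H=0$, and $H,f$ span $\Pic(Y)$. Thus $\fg_i+\fg_j=\fg$ and $H^2(\cF)^\TT=0$. The third group in \eqref{eq:edge} is dual to $H^0(\Omega_Y(H_m))^\TT$. This is nonzero, since it contains $d\log\chi^u$ for $u\in\rho_j^\perp$. The second group is a line, so $H^1(\cF)^\TT=0$.

\emph{Step 3: vertices and points outside $P$.} Either some $\fg_j$ equals $\fg$, or some $\fg_j$ and $\fg_{j+1}$ are distinct hyperplanes. So $H^2(\cF)^\TT=0$, and $m$ contributes $1$ if it is admissible and $0$ otherwise.

\emph{Step 4: points in the relative interior of the $j$-th edge.} If $(Y,H)$ is a scroll, the opposite edge satisfies \eqref{eq:bad}, and $H^2(\cF)^\TT=0$ by Step 2. The polygon of a scroll has no interior lattice point. So for a scroll every admissible point contributes $1$ and every other point contributes $0$. This proves (1).

If $(Y,H)$ is not a scroll, no index satisfies \eqref{eq:bad}. So $h_i=1$ is possible only for $i=j\pm1$, and then
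\[
\lambda_j(v_i)=\rho_j\wedge\big(p_i-p_j-(z_i-z_j)\rho_i\big)=0 .
\]
Hence $\sum\fg_i=\ker\lambda_j$. Since $\lambda_j(o)=-\frac12\oint(z-z_j)^2\rho_j\wedge dp$, the contribution of $m$ is $d(m)$. This proves (2).

Finally, (3) follows from Lemma~\ref{lem:normal} and from (2) applied to $\Ht^k$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ob}}

Put $R=\CC[\Lambda][\ep]/(\ep^4)$. It is a square-zero extension of $A$ by $\ep^2R\cong A$. Let $R_i\subset R$ be the subalgebra generated by the coordinates $x,y$ of $U_i$ and by
\[
w=\ep xy,\qquad \tau=\ep^2x^{h_i}y^{h_{i+1}} .
\]
We have $\tau^2=0$ and $w^2=x^{2-h_i}y^{2-h_{i+1}}\tau$. As $m$ is admissible, $R_i$ is free over $\CC[x,y]$ on $1,w,\tau,w\tau$. It is an extension of $A_i$ with local class $s_m$. Over $W_i$, both $R_{i-1}$ and $R_i$ become the algebra $S_i=\CC[x,y^{\pm1},\ep x,\ep^2x^{h_i}]$.

Consider the nilpotent derivation
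\[
\delta_i=\ep\partial_{\rho_i}-\frac{h_i}2\,\ep^2\partial_\ep
\]
of $R$. It kills $y$ and $\ep^2x^{h_i}$. It sends $x$ to $\ep x$, and $\ep x$ to $(1-h_i/2)\ep^2x$. The last element lies in $S_i$ if $h_i\le1$ and is zero if $h_i=2$. So $\delta_i$ preserves $S_i$. Define automorphisms of $R$ by
\[
\Phi_0=\mathrm{id},\qquad \Phi_i=\Phi_{i-1}\circ\exp(\xi_i\delta_i)\quad(1\le i\le n).
\]

To compute them, let $\Phi=\Phi_{i-1}\circ\exp(t\xi_i\delta_i)$ for $0\le t\le1$, and let $(p,z)$ run at the same time along the $i$-th edge of $\Gamma_m$. Then
\[
d\,\Phi(\ep)=-\tfrac12\Phi(\ep)^2\,dz,\qquad d\,\Phi(\chi^u)=\Phi(\ep)\,\Phi(\chi^u)\,dp(u).
\]
Integrating from the starting point of $\Gamma_m$ gives
\begin{equation}\label{eq:Phi}
\Phi_i(\ep)=\frac{\ep}{1+z_i\ep/2},\qquad
\Phi_i(\chi^u)=\chi^u\exp\int_{(0,0)}^{(p_i,z_i)}\Big(\ep-\frac{z\ep^2}2+\frac{z^2\ep^3}4\Big)dp(u).
\end{equation}
In particular $\Phi_i$ lifts $\phi_i$, and $\Phi_i(\ep^2)=\ep^2(1-z_i\ep)$. Comparing with \eqref{eq:model}, we see that $\Phi_i(R_i)$ is an extension of $\OO_{\Yt}(U_i)$ by $\ep^2\Ht^{-1}(U_i)$, with local class $s_m$.

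Take these as the local extensions on $U_1,\dots,U_n$. Over $\TT$ they all equal $R$. Over $W_i$ with $2\le i\le n$ the two neighbours coincide, because $\Phi_i(S_i)=\Phi_{i-1}(S_i)$. So we may glue by the identity on every overlap except $W_1$. There the two extensions are $S_1$ and $\Phi_n(S_1)$. Since $\Gamma_m$ is closed, \eqref{eq:Phi} gives
\[
\Phi_n=1-\tfrac12\,\ep^2o ,
\]
with $o$ viewed as a derivation. Thus $\Phi_n$ is an isomorphism of extensions over $W_1$. The resulting \v Cech $2$-cocycle has image $\pm\frac12o$ in the last term of \eqref{eq:complex}. \qed

\section{\texorpdfstring{$K3$}{K3} carpets on Hirzebruch surfaces}\label{sec:hirz}

In this section we prove Theorem~\ref{thm:hirz}. Parts (1) and (3) follow from Theorem~\ref{thm:toric} and part (2). So assume $a\ge2$.

\subsection{Set-up}

Put $c=b-ae\ge1$. The polygon $P$ is the trapezoid $0\le y\le a$, $0\le x\le b-ey$. Its horizontal edges have lengths $b$ and $c$. After scaling $\xi$, the data at $m=(x,y)$ are
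\[
\begin{array}{c|cccc}
i&1&2&3&4\\ \hline
\rho_i&(1,0)&(0,1)&(-1,-e)&(0,-1)\\
h_i&x&y&b-x-ey&a-y\\
\xi_i&a&-c&a&-b
\end{array}
\]
In particular $h_2+h_4=a$ and $h_1+h_3=c+eh_4$. The reflection of $P$ exchanging $h_1$ and $h_3$ lifts to $(\Yt,\Ht)$, since the non-split carpet is unique. So it preserves $d(m)$.

\subsection{Points which are not interior}

Only admissible points contribute. Suppose first that $m$ lies in the relative interior of the $j$-th edge. The map $(p,z)\mapsto(\rho_j\wedge(p-p_j),\,z-z_j)$ sends $\Gamma_m$ to the boundary of the nondegenerate real triangle with vertices
\[
(0,0),\qquad \xi_{j+1}(1,h_{j+1}),\qquad \xi_{j-1}(1,-h_{j-1}).
\]
By Green's formula, the integral in Definition~\ref{def:d}(b) vanishes if and only if the centroid of this triangle has height zero, that is,
\begin{equation}\label{eq:centroid}
\xi_{j+1}h_{j+1}=\xi_{j-1}h_{j-1}.
\end{equation}

An admissible point has $h_2,h_4\ge a-2\ge0$. If $h_2$ or $h_4$ is zero, then $a=2$ and $m$ lies on the line of a horizontal edge, whose length is $\ell=h_1+h_3$. On that line Definition~\ref{def:d}(c) and \eqref{eq:centroid} show that $d(m)=1$ exactly for the following values of $(h_1,h_3)$:
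\[
\ell=1:\ (-1,2),(0,1),(1,0),(2,-1);\qquad \ell=2:\ (0,2),(1,1),(2,0);\qquad \ell=4:\ (2,2).
\]
So for $a=2$ these two lines contribute $\psi(b)+\psi(c)$, where $\psi(1)=4$, $\psi(2)=3$, $\psi(4)=1$, and $\psi=0$ otherwise.

If $h_2,h_4\ge1$, then $h_1+h_3=c+eh_4\ge2$. So a non-interior admissible point has $\{h_1,h_3\}=\{0,2\}$, and \eqref{eq:centroid} reads $ch_2=bh_4$. For $e\ge1$, the equality $c+eh_4=2$ forces $c=e=h_4=1$. Then $ch_2=a-1$ and $bh_4=a+1$, so $d(m)=0$. For $e=0$ it forces $a=b=2$, and we get two points with $d(m)=1$.

\subsection{Interior points}

The four vectors $(\rho_i,h_i)$ span $V\times\CC$, and the relation among them has the nonzero coefficients $\xi_i$. So any three are independent, and $d(m)=0$ unless $m$ is admissible. Also, the vertices $Q_i=(p_i,z_i)$ of $\Gamma_m$ are affinely independent.

Let $m$ be admissible. We look for the relations
\[
\sum_i\gamma_i\xi_iv_i=s\,o,\qquad\text{with }\gamma_i=0\text{ whenever }h_i=2 .
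\]
The first and third components together say that
\[
\sum\gamma_i(Q_i-Q_{i-1})=s\sum\tfrac12(z_{i-1}+z_i)(Q_i-Q_{i-1}).
\]
This means that $\gamma_i=\frac s2(z_{i-1}+z_i)-t$ for some $t\in\CC$.

We view the second component in $V\times\{0\}$. If $h_i=1$, then $\xi_i(p_i-z_i\rho_i,0)=z_iQ_{i-1}-z_{i-1}Q_i$. Put $\Sigma_j=z_{j-1}+z_j+z_{j+1}$. The coefficient of $Q_j$ on the left is
\[
\gamma_{j+1}z_{j+1}-\gamma_jz_{j-1}=(z_{j+1}-z_{j-1})\big(\tfrac s2\Sigma_j-t\big).
\]
The right side is $-\frac s6\sum(z_{i-1}^2+z_{i-1}z_i+z_i^2)(Q_i-Q_{i-1})$, in which $Q_j$ has coefficient $\frac s6(z_{j+1}-z_{j-1})\Sigma_j$. On both sides the coefficients add up to zero, so we may compare them. Thus $d(m)$ is the dimension of the space of pairs $(s,t)$ with
\begin{align}
s(z_{i-1}+z_i)&=2t&&\text{whenever }h_i=2,\label{eq:I}\\
(z_{j+1}-z_{j-1})(s\Sigma_j-3t)&=0&&\text{for all }j.\label{eq:II}
\end{align}

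We have $z_2-z_0=ah_1-ch_2$ and $z_3-z_1=ah_3-ch_2$. If both are nonzero, then \eqref{eq:II} for $j=0,2$ gives $s=t=0$. Otherwise, after a reflection, we may assume
\[
ah_1=ch_2,\qquad ah_3=bh_4,\qquad (z_0,z_1,z_2,z_3)=(0,ah_1,0,ah_3).
\]

\emph{Case $h_1=h_3$.} Condition \eqref{eq:II} is empty. Condition \eqref{eq:I} is empty if all $h_i=1$, and is a single equation otherwise. We have $ch_2=bh_4=ah_1$ and $c\le b$, so $h_2\ge h_4$. If $h_2=h_4$, then $e=0$ and $(a,b)=(2h_2,2h_1)$. This gives one point, with $d(m)=2$ for $(a,b)=(2,2)$ and $d(m)=1$ for $(2,4)$ and $(4,4)$. If $(h_2,h_4)=(2,1)$, then $a=3$ and $2c=b=3h_1$. This gives one point with $d(m)=1$, for $(e,a,b)=(1,3,6)$.

\emph{Case $h_1\ne h_3$.} Condition \eqref{eq:II} says $t=sa$. So $d(m)=1$ if $z_{i-1}+z_i=2a$ whenever $h_i=2$, and $d(m)=0$ otherwise. For $(h_1,h_3)=(1,2)$ the requirement is $h_2=1$. Then $c=a$ and $bh_4=2a$, so $(e,a,b)$ is $(1,2,4)$ or $(0,3,3)$. For $(h_1,h_3)=(2,1)$ the requirement is $h_4=1$. Then $b=a$ and $ch_2=2a$, so $(e,a,b)=(0,3,3)$. Counting the reflected points, we get two points for $(1,2,4)$ and four for $(0,3,3)$.

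\subsection{The total}

For $a\ge3$ only interior points contribute. They give $4$, $1$, $1$ for $(0,3,3)$, $(0,4,4)$, $(1,3,6)$, and $0$ in all other cases. For $a=2$ the total is $\psi(b)+\psi(c)$, increased by $4$ for $(0,2,2)$, by $1$ for $(0,2,4)$ and by $2$ for $(1,2,4)$. Since $b=c+2e$, this is the table of Theorem~\ref{thm:hirz}. \qed

\section{\texorpdfstring{$K3$}{K3} carpets on arbitrary surfaces}

\subsection{Set-up}\label{subsec:mu}

Let $\pi\colon Z\to Y$ and $\Zt\to\Yt$ be the punctured affine cones, that is, the $\CC^*$-bundles of $H$ and $\Ht$. Subscripts denote weights, so that $H^q(\OO_Z)_k=H^q(kH)$. Let $\mathbf e$ be the Euler vector field. Contraction with $\mathbf e$ identifies $K_Z$ with $\pi^*K_Y$ and gives exact sequences
\begin{equation}\label{eq:forms}
0\to\Omega_Y^j(kH)\to(\pi_*\Omega_Z^j)_k\xrightarrow{\ \iota_{\mathbf e}\ }\Omega_Y^{j-1}(kH)\to0 .
\end{equation}
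The scheme $\Zt$ is a ribbon on the threefold $Z$ with conormal bundle $K_Z$. Its class $\hat\xi\in H^1(\Omega_Z^2)_0$ satisfies $\iota_{\mathbf e}\hat\xi=\pm\xi$.

We have $H^0(T_Z)_{-1}=0$ and $H^1(\OO_Y)=0$. So the normal sequence of $Z\subset H^0(H)^\vee$ gives
\[
\dim H^1(T_Z)_{-1}=\alpha(Y).
\]
For $j=1$ and $k=0$, the extension class of \eqref{eq:forms} is $c_1(H)$, and hence $H^1(\Omega^1_Z)_0=H^1(\Omega_Y)/\CC H$. A section $\theta\in H^0(\Omega_Y(H))$ is a $1$-form of weight $1$ on $Z$. For $\eta\in H^1(T_Z)_{-1}$ the contraction $\iota_\eta d\theta$ therefore lies in $H^1(\Omega_Y)/\CC H$. Since $\xi\cdot H=0$, we can define
\[
\mu_\xi\colon H^1(T_Z)_{-1}\to H^0(\Omega_Y(H))^\vee,\qquad \mu_\xi(\eta)(\theta)=\xi\cdot\iota_\eta d\theta .
\]

\subsection{The invariant \texorpdfstring{$\alpha$}{alpha}}

\begin{theorem}\label{thm:general}
Let $r$ be the rank of the map $\ob$ in \eqref{eq:lg}. Then
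\[
\alpha(\Yt)=h^1(H)+h^1(\Omega_Y(H))+\alpha(Y)-\rk\mu_\xi+h^0(-H-2K_Y)-r .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:H0} we have $H^0(T_{\Zt})_{-1}=0$, and also $H^1(\OO_{\Yt})=0$. So the embedding $\Zt\subset\CC^{M+1}$ gives an exact sequence
\[
0\to\CC^{M+1}\to H^0(\NYt(-1))\to\Ext^1(L_{\Zt},\OO_{\Zt})_{-1}\to0 .
\]
The last group maps to $H^0(\cT^1_{\Zt})_{-1}=H^0(-H-2K_Y)$ with kernel $H^1(T_{\Zt})_{-1}$. Its image is that of $H^0(\NYt(-1))$, which is $\ker(\ob)$ by Lemma~\ref{lem:normal}(1). Hence
\begin{equation}\label{eq:alphaZ}
\alpha(\Yt)=\dim H^1(T_{\Zt})_{-1}+h^0(-H-2K_Y)-r .
\end{equation}

The Lie derivative $v\mapsto\mathcal L_v$ is a $\CC$-linear splitting of $\At(K_Z)\to T_Z$. By Kodaira vanishing $H^q(\OO_Z)_{-1}=0$ for $q\le1$. So \eqref{eq:T} gives an exact sequence
\begin{equation}\label{eq:delta}
0\to H^1(\Omega_Z^2)_{-1}\to H^1(T_{\Zt})_{-1}\to H^1(T_Z)_{-1}\xrightarrow{\ \delta\ }H^2(\Omega_Z^2)_{-1}.
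\end{equation}
By Serre duality on $Y$, the wedge product into $H^2(K_Z)_0=H^2(K_Y)$ makes $H^q(\Omega_Z^2)_{-1}$ dual to $H^{2-q}(\Omega_Z^1)_1$. For $j=k=1$ the sequence \eqref{eq:forms} is split $\CC$-linearly by $d$. Therefore
\[
\dim H^1(\Omega_Z^2)_{-1}=h^1(\Omega_Y(H))+h^1(H),\qquad
\big(H^2(\Omega_Z^2)_{-1}\big)^\vee=H^0(\Omega_Y(H))\oplus dH^0(H).
\]
By \eqref{eq:alphaZ} and \eqref{eq:delta}, it remains to show that $\ker\delta=\ker\mu_\xi$.

On a split ribbon, a vector field $v$ acts on $\OO_Z\oplus K_Z$ by the derivation $\mathcal L_v$. Conjugating it by a gluing map $1+\zeta$ changes it by $[\zeta,\mathcal L_v]=-\mathcal L_v\zeta$. So, up to sign, $\delta(\eta)$ is the cup product $\mathcal L_\eta\hat\xi$. Since $d\hat\xi\in H^1(K_Z)_0=H^1(K_Y)=0$, Cartan's formula gives $\delta(\eta)=\pm d\iota_\eta\hat\xi$.

Next, the map $d\colon H^2(\Omega_Z^2)_0\to H^2(K_Z)_0$ is zero. Indeed, $\iota_{\mathbf e}d=-d\iota_{\mathbf e}$ in weight $0$, so this map factors through $H^2(\Omega_Y)=0$. Hence for $\theta\in H^0(\Omega_Z^1)_1$ we have
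\[
\theta\wedge\delta(\eta)=\pm\,d\theta\wedge\iota_\eta\hat\xi=\pm\,\iota_\eta d\theta\wedge\hat\xi=\pm\,\xi\cdot\iota_\eta d\theta .
\]
The second equality holds because $4$-forms on $Z$ vanish. The third follows by contracting with $\mathbf e$. So $\delta(\eta)$ is zero on $dH^0(H)$ and equals $\pm\mu_\xi(\eta)$ on $H^0(\Omega_Y(H))$.
\end{proof}

\subsection{Sections of \texorpdfstring{$-H-2K_Y$}{-H-2K}}

We use the adjunction theorem for a very ample line bundle $H$ on a smooth surface \cite{SV87}. It says that $K_Y+H$ is globally generated unless $(Y,H)$ is a scroll, $(\PP^2,\OO(1))$ or $(\PP^2,\OO(2))$. If $K_Y+H$ is globally generated and not big, then $H=-K_Y$ or $(Y,H)$ is a conic bundle.

\begin{lemma}\label{lem:bound}
Assume that $E=-H-2K_Y$ is effective. Then $Y$ is rational. If moreover $K_Y+H$ is globally generated and big, then
\[
H^2\le4K_Y^2+4-3H\cdot E .
\]
\end{lemma}

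\begin{proof}
The divisor $-K_Y$ is big and $q=0$, so $Y$ is rational by Castelnuovo's criterion. Under the second assumption, $|K_Y+H|$ maps $Y$ onto a nondegenerate surface. Hence
\[
(K_Y+H)^2\ge h^0(K_Y+H)-2=\tfrac12(K_Y+H)\cdot H-1 .
\]
Now substitute $2K_Y\cdot H=-H^2-H\cdot E$.
\end{proof}

The next proposition completes the proof of Theorem~\ref{thm:general intro}.

\begin{proposition}\label{prop:large}
The map $\ob$ is zero if $\Yt$ is split, if $Y$ is not rational, or if $Y$ is not toric and $g\ge27$.
\end{proposition}

\begin{proof}
If $\Yt$ is split, the equations $w^2=s\tau$, $\tau^2=0$ define a global extension of class $s$ inside the total space of $K_Y^{-1}\oplus H$. If $Y$ is not rational, the source of $\ob$ is zero by Lemma~\ref{lem:bound}. So assume that $Y$ is rational and not toric, that $H^2\ge26$, and that $E=-H-2K_Y$ is effective.

\emph{Step 1: $(Y,H)$ is a conic bundle.} The surfaces $\PP^2$ and $\FF_e$ are toric, and so is the blow-up of $\FF_e$ at any point. So $K_Y^2\le6$, and $K_Y+H$ is globally generated. If $E=0$, then $H^2\le24$. If $E\ne0$ and $K_Y+H$ is big, then $H^2\le25$ by Lemma~\ref{lem:bound}. If $H=-K_Y$, then $H^2\le6$. So $Y$ is a conic bundle over $\PP^1$, with $K_Y+H=\ell f$ for the fibre class $f$. From $K_Y^2=H^2-4\ell$ we get $\ell\ge5$. Note that $E=H-2\ell f$.

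\emph{Step 2: the equation of $Y$.} Let the direct image of $H$ on $\PP^1$ be $\bigoplus\OO(n_i)$ with $n_1\ge n_2\ge n_3$. Let $x_i\in H^0(H-n_if)$ be the corresponding sections. In the associated $\PP^2$-bundle, $Y$ is a divisor of class $2H-\beta f$, with equation
\[
\sum_{i\le j}q_{ij}x_ix_j=0,\qquad \deg q_{ij}=n_i+n_j-\beta .
\]
Adjunction gives $\ell=n_1+n_2+n_3-\beta-2$. Since $E$ is effective, $n_1\ge2\ell$. So
\[
\deg q_{33}\le\deg q_{23}=\ell+2-n_1<0,
\]
and $q_{23}=q_{33}=0$. The discriminant is then a constant multiple of $q_{13}^2q_{22}$. It has simple zeros because $Y$ is smooth. Hence $q_{13}$ is a nonzero constant, so that $\beta=n_1+n_3$ and $n_2=\ell+2$. After a change of the coordinate $x_3$, the equation becomes
\[
x_1x_3=q\,x_2^2,\qquad \deg q=2\ell+4-n_1-n_3 ,
\]
where $q$ has simple zeros. The section $C=\{x_1=x_2=0\}$ lies in $Y$, so $n_3=H\cdot C\ge1$ and $\deg q\le3$. If $\deg q\le2$, then $q$ is a monomial in suitable coordinates on $\PP^1$, and $Y$ is toric. Therefore $\deg q=3$, $n_1=2\ell$ and $H\cdot C=1$. As $n_2<2\ell$, the space $H^0(E)$ is spanned by $x_1$, which vanishes to order two along $C$.

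\emph{Step 3: $\ob(x_1)=0$.} Let $G=\CC^*$ act on $Y$ with weights $2,1,0$ on $x_1,x_2,x_3$. It fixes $C$ pointwise and acts with weight $1$ on $I_C/I_C^2$. Linearize $H$ so that $x_1\in H^0(-H-2K_Y)$ is invariant. The connected group $G$ acts trivially on $H^1(\Omega_Y)$, which contains $H^1(\Omega_Z^2)_0$ by \eqref{eq:forms}. So $\hat\xi$ is represented by a $G$-invariant cocycle on a $G$-invariant affine cover. Thus the action lifts to $(\Yt,\Ht)$, and $\ob(x_1)$ is invariant.

By \eqref{eq:T} and Serre duality, it suffices to show that the bundles
\[
\Omega_Y(H),\qquad \OO_Y(K_Y+H),\qquad \Omega_Y(K_Y+H)
\]
have no nonzero invariant sections. Along $C$, the bundle $\Omega_Y$ has weights $0$ and $1$, and $K_Y$ has weight $1$. The bundle $H$ has weight $0$, because $x_1$ is invariant and vanishes to order two. A nonzero invariant section of one of the three bundles $\mathcal B$ has a nonzero invariant leading term in some $\mathcal B\otimes I_C^j/I_C^{j+1}$. The only summand of weight zero in all these sheaves is $\Omega_C(H)=\OO_{\PP^1}(-1)$, which has no sections.
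\end{proof}

\subsection{A genus bound and an example}

\begin{corollary}\label{cor:33}
Let $Y$ be toric.
\begin{enumerate}
\item If $K_Y+H$ is nef and big, then $d(m)=0$ for every $m$ which is not admissible.
\item Let $\Yt$ be non-split, and assume that $(Y,H)$ is neither a scroll nor a conic bundle. If $\alpha(\Yt)>0$, then $g\le33$. This bound is attained.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $m$ be interior. It lies in the two-dimensional polygon $P'=\{h_i\ge1\text{ for all }i\}$ of $K_Y+H$. The $\rho_i$ with $h_i(m)=1$ are the rays in the normal cone of $P'$ at $m$. If this cone is two-dimensional, the rays in its interior correspond to curves with $(K_Y+H)\cdot D_i=0$. By the Hodge index theorem these are disjoint $(-1)$-curves, so there is at most one such ray. Hence there are at most three indices with $h_i(m)=1$. If there are three, they are consecutive and $\rho_i=\rho_{i-1}+\rho_{i+1}$. In all cases the corresponding vectors $v_i$ are independent.

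(2) We have $Y\ne\PP^2$ because $\xi\ne0$. If $H=-K_Y$, then $g\le9$. Otherwise $K_Y+H$ is globally generated and big, and by (1) there is an admissible point. If $Y$ is not a Hirzebruch surface, then $K_Y^2\le7$, and Lemma~\ref{lem:bound} gives $H^2\le32$. For Hirzebruch surfaces, the cases of Theorem~\ref{thm:hirz} with $a\ge3$ have $g=19$, $33$ and $28$.
\end{proof}

\begin{example}\label{ex:dP6}
Let $Y$ be the del Pezzo surface of degree $6$ and $H=-2K_Y$. Then $\rho_{i+3}=-\rho_i$ and $\rho_2=\rho_1+\rho_3$. The classes with $\xi\cdot H=0$ are given by
\[
\xi_i=t_i+(-1)^iu,\qquad t_{i+3}=t_i,\qquad t_1+t_2+t_3=0 .
\]
For each of them $\Ht$ is very ample, because $H$ is very ample and $K_Y+H$ is globally generated with vanishing $H^1$. The only admissible point is the centre of $P$, where all $h_i=2$. By Corollary~\ref{cor:33}(1), $\alpha(\Yt)$ is $1$ if $o=0$ at this point, and $0$ otherwise.

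Put $\bar z_i=\frac12(z_{i-1}+z_i)$. Then $\bar z_{i+1}-\bar z_i=\xi_i+\xi_{i+1}=-t_{i+2}$, and so
\[
\oint z\,dp=\sum\xi_i\bar z_i\rho_i=2u\,(t_1\rho_3-t_3\rho_1).
\]
This vanishes exactly when $u=0$ or all $t_i=0$. In the first case, the contributions of opposite edges to $\oint z^2dp$ cancel. In the second, $z^2$ has the same mean on every edge, so again $\oint z^2dp=0$. Thus the non-split carpets are parametrized by a projective plane, with $\alpha(\Yt)=1$ on the disjoint union of a line and a point, and $\alpha(\Yt)=0$ elsewhere.
\end{example}

\end{document}
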